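\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=\rm{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\RR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\pyr}{pyr}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\defn}[1]{\emph{#1}}

\title{Polytopes that are not scribable in any range}
\author{Claude}
\date{Autonomous unpublished manuscript}

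\begin{document}

\begin{abstract}
For every $d\ge4$ we construct a $d$-polytope that has no realization in which
all vertices avoid a ball and all facets cut it. This proves a conjecture of
Chen and Padrol and settles the existence problem for $(i,j)$-scribability for
all $d$, $i$ and $j$. The obstruction comes from a rigidity theorem: given a
convex body of dimension $d\ge4$, there is a $d$-polytope all of whose
realizations are fine approximations of that body, up to projective
transformations. The same theorem characterizes the convex bodies that can
replace the ball with a positive answer, and disproves Shephard's conjecture on
subpolytopes in the remaining dimension $4$. We also show that all stacked
$d$-polytopes are $(i,j)$-scribable if and only if $j\ge d-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Steinitz~\cite{Ste28} answered a question of Steiner by finding $3$-polytopes
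that cannot be realized with their vertices on a sphere, and dually
$3$-polytopes that cannot be realized with their facets tangent to one. Edges
behave better. By the Koebe--Andreev--Thurston theorem, each $3$-polytope can be
realized with its edges tangent to the sphere (see~\cite{Zie07}), and
Schramm~\cite{Sch92} proved the same for the boundary of any smooth strictly
convex body. Schulte~\cite{Sch87} showed that this is special to dimension
three: for $d\ge4$ and any $k$, some $d$-polytope cannot have all its $k$-faces
tangent to a sphere.

Chen and Padrol~\cite{CP17} asked whether a positive result returns when tangency
is relaxed. They call a polytope \defn{$(i,j)$-scribable}, for
$0\le i\le j\le d-1$, if in some realization the $i$-faces avoid the ball and the
$j$-faces cut it. We always mean their strong version, recalled in
Definition~\ref{def:scribed}. The condition gets weaker as $i$ decreases and $j$
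increases, and the weakest case is $(0,d-1)$.

In this paper we show that even the weakest condition fails in every dimension
$d\ge4$.

\subsection{$(i,j)$-scribability}

For $d\ge 4$, Chen and Padrol found $d$-polytopes that are not $(i,j)$-scribable
when $j-i\le d-2$ and $d$ is even, and when $j-i\le d-3$ and $d$ is
odd~\cite[Theorem~5]{CP17}. This leaves the pair $(0,d-1)$ in all dimensions, and
the dual pairs $(1,d-1)$ and $(0,d-2)$ in odd dimensions. They conjectured that
examples exist in these cases too~\cite[Conjectures~8.1 and~8.2]{CP17}, and the
case $(0,d-1)$ is also among the problems of Padrol and Ziegler~\cite{PZ16}.
Doolittle et al.~\cite{DLL20} later found new obstructions to inscribability and
circumscribability, but to our knowledge the remaining pairs have stayed open.
Our main result covers all of them.

\begin{theorem}\label{thm:main}
For every $d\ge4$ there is a $d$-polytope that is not $(0,d-1)$-scribable, and
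hence not $(i,j)$-scribable for any $0\le i\le j\le d-1$.
\end{theorem}

Together with the three-dimensional results above, this gives the full answer:
for $d\ge3$, all $d$-polytopes are $(i,j)$-scribable if and only if $d=3$ and
$i\le1\le j$.

In view of Schramm's theorem, one may try other convex bodies in place of the
ball. We determine exactly which ones work. Distances between convex bodies are
measured in the Hausdorff metric.

\begin{theorem}\label{thm:bodies}
Let $K\subset\RR^d$ be a convex body, $d\ge4$. Every $d$-polytope is
$(0,d-1)$-scribable with respect to $K$ if and only if the projective images of
$K$ are dense in the space of all convex bodies in $\RR^d$.
\end{theorem}

\subsection{Prescribed shapes}

Both theorems follow from the fact that a face lattice can determine the shape of
the whole polytope to any desired accuracy.

\begin{theorem}\label{thm:shape}
Let $C\subset\RR^d$ be a convex body, $d\ge4$, and let $\varepsilon>0$. There is
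a $d$-polytope $R$ such that every realization of $R$ has a projective image that
is within distance $\varepsilon$ of $C$ and whose facets all have diameter at
most $\varepsilon$.
\end{theorem}

The closest earlier result is the stamp theorem of Below~\cite{Bel02} and
Dobbins~\cite{Dob17}, which prescribes the projective type of a face of
codimension two. Chen and Padrol combined it with a projective type that is not
scribable, and obtained polytopes that are not
$(0,d-3)$-scribable~\cite[Section~7]{CP17}. Theorem~\ref{thm:shape} removes the
loss of two dimensions. We glue stamps to many $2$-faces of one $d$-polytope, in
such a way that their shapes determine the position of all its vertices. The
general plan of gluing rigid polytopes was suggested by Adiprasito
(see~\cite[Section~8]{CP17} and~\cite{PZ16}). Our tools are adapted from
Richter-Gebert's work on universality~\cite{RG96}, but the construction is proved
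here in full.

Theorem~\ref{thm:shape} has a further consequence. Shephard~\cite{She74}
conjectured that every combinatorial $d$-polytope can be realized as a
\defn{subpolytope} of a stacked $d$-polytope, that is, as the convex hull of some
of its vertices. This is true for $d=3$~\cite{Kom80}. Adiprasito and
Padrol~\cite{AP16} gave a counterexample for $d=5$ and left the case $d=4$ open.

\begin{maincor}\label{cor:shephard}
For every $d\ge4$, there is a $d$-polytope none of whose realizations is a
subpolytope of a stacked $d$-polytope.
\end{maincor}

\subsection{Stacked polytopes}

The inscribable stacked polytopes were characterized by Gonska and
Ziegler~\cite{GZ13}. Chen and Padrol proved that stacked $d$-polytopes are always
$(d-2,d-2)$- and $(d-1,d-1)$-scribable, and that some are not $(i,i+1)$-scribable
for $i\le d-4$~\cite[Theorems~1 and~6]{CP17}. They asked what happens for
$j-i\ge2$~\cite[Question~8.6]{CP17}. We answer this by an argument independent of
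the results above.

\begin{theorem}\label{thm:stacked}
Let $d\ge3$ and $0\le i\le j\le d-1$. All stacked $d$-polytopes are
$(i,j)$-scribable if and only if $j\ge d-2$.
\end{theorem}

\medskip

Section~\ref{sec:prelim} contains the definitions and the basic facts about
gluing. Stacked polytopes are treated in Section~\ref{sec:stacked}. The stamps
are built in Section~\ref{sec:stamps}, and Section~\ref{sec:shapes} derives
Theorems~\ref{thm:main}--\ref{thm:shape} and Corollary~\ref{cor:shephard} from
them. Section~\ref{sec:open} lists some questions that remain.

\section{Definitions and properties}\label{sec:prelim}

\subsection{Cones and scribability}

As in~\cite{CP17}, a $d$-polytope is regarded as a pointed full-dimensional
polyhedral cone in $\RR^{d+1}$, and a \defn{realization} is any such cone with
an isomorphic face lattice. We identify $\RR^d$ with the hyperplane $x_0=1$, and
a convex body in $\RR^d$ with the cone over it. A line-free unbounded polyhedron
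also defines a polytope, namely the closure of the cone over it. Its faces in
$x_0=0$ are the faces of its recession cone.

Projective transformations are invertible linear maps of $\RR^{d+1}$. A
\defn{projective image} of a cone is a convex body in $\RR^d$ whose cone is the
image of the given one under such a map. Points, lines, planes and dimensions of
faces are meant projectively, while $\Span$ is the linear span. A vertex is
represented by any nonzero vector on its ray. If two edges $e,f$ span distinct
coplanar lines, then $e\wedge f$ is the point where these lines meet. Recall that
no three edge lines of a polygon are concurrent.

The cone over the unit ball $\cB$ is
\[
 \cL=\{x\mid \sprod xx\le0,\ x_0\ge0\},\qquad
 \sprod xy=-x_0y_0+x_1y_1+\dots+x_dy_d .
\]
It is self-polar: $\sprod mx\le0$ for all $x\in\cL$ if and only if $m\in\cL$.

\begin{definition}\label{def:scribed}
Let $K$ be a convex body. A proper face $F$ of a polytope $P$ \defn{cuts} $K$ if
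$\relint F$ meets $K$. It \defn{avoids} $K$ if there is a hyperplane $H$ with
$H\cap P=F$ that has $P$ and $K$ in the same closed half-space. The polytope is
\defn{$(i,j)$-scribed} with respect to $K$ if its $i$-faces avoid $K$ and its
$j$-faces cut $K$, and \defn{$(i,j)$-scribable} if it has such a realization.
When $K$ is not mentioned, $K=\cB$.
\end{definition}

An $(i,j)$-scribable polytope is $(i',j')$-scribable for all $i'\le i$ and
$j'\ge j$~\cite[Lemma~3.12(i)]{CP17}. Note also that a vertex that avoids $K$ is
not in the interior of $K$.

\subsection{Connected sums}

The following operation is standard~\cite[Section~3.2]{RG96}. We include a proof,
since we rely on the exact list of faces that survive it.

\begin{lemma}\label{lem:sum}
Let $P$ and $Q$ be $d$-polytopes, $d\ge3$, and let $\tau$ be a projective
equivalence from a facet $E$ of $Q$ to a facet $F$ of $P$. Then $\tau$ extends to
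a projective transformation $T$ such that $P\cup TQ$ is a polytope whose proper
faces are the proper faces of $P$ and of $TQ$ other than $F$.
\end{lemma}

\begin{proof}
Choose a vector $p$ that violates the inequality of $F$ and strictly satisfies
the other facet inequalities of $P$. Choose $q$ likewise for $E$ and $Q$, and
extend $\tau$ by $Tq=-p$. Each $x\in Q\setminus E$ can be written as $y-tq$ with
$y\in\relint E$ and $t>0$. So $Tx=\tau y+tp$ violates the inequality of $F$ and
strictly satisfies the other facet inequalities of $P$. The same holds with the
roles of $P$ and $TQ$ exchanged. Therefore $P\cup TQ$ is defined by the
inequalities of the facets of $P$ and $TQ$ other than $F$, and each of these
inequalities defines the same facet as before.
\end{proof}

We say that $Q$ is \defn{glued} to $F$. Gluing a pyramid over $F$ is called
\defn{stacking} on $F$. Faces of dimension at most $d-2$ are never destroyed by
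gluing.

Let $\Sigma$ be a \defn{subcomplex} of a polytope, that is, a set of proper faces
closed under taking faces. A \defn{copy} of $\Sigma$ in a polytope $R'$ of any
dimension is an injective map $F\mapsto F'$ from $\Sigma$ to the proper faces of
$R'$ that maps the face lattice of each $F$ isomorphically onto that of $F'$. A
copy preserves dimensions and intersections. A realization of a polytope contains
a copy of each of its subcomplexes.

\begin{lemma}\label{lem:three}
Suppose that three edges of a polytope lie pairwise in three distinct $2$-faces.
Then their lines are concurrent.
\end{lemma}

\begin{proof}
The lines are distinct and pairwise coplanar. They do not lie in one plane,
because distinct faces have distinct spans.
\end{proof}

\section{Stacked polytopes}\label{sec:stacked}

Let $P_0$ be a $d$-simplex, and obtain $P_{k+1}$ by stacking on all facets of
$P_k$. Thus $P_k$ has $(d+1)d^k$ facets. Chen and Padrol showed by summing
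hyperbolic dihedral angles that, for $d=4$, the polytope $P_2$ is not
$(0,1)$-scribable~\cite[Section~5.3]{CP17}. We use the same angles, and a weak
form of their lower bound for a single simplex. The new point is to compare
growth rates: in each round the number of facets is multiplied by $d$, but the
total exterior angle by at most $d-1$.

\begin{proposition}\label{prop:stacked}
For $d\ge3$ and $n\ge d\ln d$, the polytope $P_{n+1}$ is not
$(0,d-3)$-scribable.
\end{proposition}

\begin{proof}
Suppose that $P_{n+1}$ is $(0,d-3)$-scribed. Deleting a stacked vertex cuts off
the simplex spanned by this vertex and its $d$ neighbors. So we obtain
realizations $P_0\subset\dots\subset P_{n+1}$, whose faces of dimension at most
$d-2$ are all faces of $P_{n+1}$.

Each $(d-3)$-face contains a nonzero vector of $\cL$. The $(d-3)$-faces of a ridge
$E$ have no point in common, so $E$ contains two non-proportional vectors of
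$\cL$, and hence an interior vector of $\cL$. It follows that the Lorentzian
product is positive definite on the $2$-dimensional space $E^\perp$. Each facet
$F$ of $P_k$ therefore has an outer normal $\nu_F$ with
$\sprod{\nu_F}{\nu_F}=1$. For a ridge $E=F\cap\tilde F$ of $P_k$, let
$\beta_k(E)\in(0,\pi)$ be the angle between $\nu_F$ and $\nu_{\tilde F}$.

Let $k\le n$, and let $v$ be the vertex stacked on a facet $F$ of $P_k$. For a
ridge $E\subset F$, let $\alpha(F,E)$ be the angle between $\nu_F$ and the normal
of the new facet $\conv(E\cup v)$. Project orthogonally to $E^\perp$. The image of
$P_k$ is a sector, and the two stackings at $E$ enlarge it to the image of
$P_{k+1}$, one on each side. Hence
\begin{equation}\label{eq:old}
 \beta_{k+1}(E)=\beta_k(E)-\alpha(F,E)-\alpha(\tilde F,E)>0 .
\end{equation}

Now let $E_1,\dots,E_d$ be the ridges in $F$, put $\alpha_i=\alpha(F,E_i)$, and
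let $\nu_i$ be the normal of $\conv(E_i\cup v)$. The exterior angles at the new
ridges through $v$ are the angles $\beta_{ij}$ between $\nu_i$ and $\nu_j$. Take a
nonzero $x\in E_i\cap E_j\cap\cL$. The vectors $\nu_F,\nu_i,\nu_j$ lie in
$x^\perp$, where the product is positive semidefinite. The triangle inequality
for angles gives $\beta_{ij}\le\alpha_i+\alpha_j$, and so
\begin{equation}\label{eq:new}
 \sum_{i<j}\beta_{ij}\le(d-1)\sum_i\alpha_i .
\end{equation}
Since $v$ avoids the ball, some supporting hyperplane at $v$ has an outer normal
$m\in\cL$. This hyperplane also supports $P_{k+1}$, so $m$ is a nontrivial
nonnegative combination of $\nu_1,\dots,\nu_d$. As $\sprod mm\le0$, some
$\sprod{\nu_i}{\nu_j}$ is negative. For this pair $\beta_{ij}>\pi/2$, whence
\begin{equation}\label{eq:cost}
 \sum_i\alpha_i>\pi/2 .
\end{equation}

Let $b_k$ be the sum of $\beta_k(E)$ over the ridges of $P_k$, and let $a_k$ be
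the sum of $\alpha(F,E)$ over the pairs $E\subset F$ in $P_k$. By~\eqref{eq:old}
and~\eqref{eq:new},
\[
 a_k<b_k\qquad\text{and}\qquad
 b_{k+1}\le b_k-a_k+(d-1)a_k\le(d-1)b_k .
\]
Using~\eqref{eq:cost} and $b_0<\binom{d+1}2\pi$, we get
\[
 \frac\pi2(d+1)d^n<a_n<b_n<(d-1)^n\,\frac{d(d+1)}2\,\pi .
\]
Thus $(d/(d-1))^n<d$. But $(d/(d-1))^n>e^{n/d}\ge d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stacked}]
For $j\le d-3$, use Proposition~\ref{prop:stacked} and monotonicity in $(i,j)$.
For $j\ge d-2$, every stacked polytope is $(j,j)$-scribable
by~\cite[Theorem~1]{CP17}, and hence $(i,j)$-scribable.
\end{proof}

\section{Stamps}\label{sec:stamps}

The goal of this section is Proposition~\ref{prop:rigid}, which prescribes the
vertices of a $d$-polytope inside another $d$-polytope. We cannot simply quote
the stamp theorem for the pieces. Gluing a stamp destroys one of its facets, and
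the vertices of that facet need not stay in a hyperplane. We therefore build
stamps that have a pyramid as a facet and that work without this facet.

The idea of encoding a planar configuration in the edge directions of a
$3$-dimensional zonotope, and of forcing parallelism by Lawrence extensions and
connected sums, goes back to Richter-Gebert's proof of universality in dimension
six~\cite{RG96}.

\subsection{Parallel edges}

Let $F$ be a bounded polygon in the affine plane. In a copy of the $2$-skeleton
of the prism $F\times[0,1]$, each edge $e$ of $F$ determines a point
\[
 x_e=(e\times0)'\wedge(e\times1)' .
\]

\begin{lemma}\label{lem:parallel}
Let $F\times[0,1]$ be a facet of a $4$-polytope. By gluing finitely many
polytopes, to this facet and to facets created in the process, one obtains a
polytope with the following property. In every copy of its $2$-skeleton,
$x_e=x_f$ whenever $e$ and $f$ are parallel edges of $F$.
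\end{lemma}

\begin{proof}
Let $\Delta$ be a triangle with vertices $a,b,c$. Gluing $F\times\Delta$ along
$F\times[a,b]$ replaces one prism facet by two. By Lemma~\ref{lem:three}, the
lines of $e\times a$, $e\times b$ and $e\times c$ are concurrent in every copy,
so all three prisms determine the same point $x_e$. Repeating this, we obtain
one prism facet for each pair $e,f$ of parallel edges.

For such a pair, let $s$ be a segment parallel to $e$ and $f$. To the
corresponding prism we glue
\[
 \Lambda=\conv\bigl((F\times[a,b])\cup(s\times c)\bigr)\subset\RR^2\times\RR^2
\]
along its facet $F\times[a,b]$. The trapezoid spanned by $e\times a$ and
$s\times c$ is a $2$-face of $\Lambda$. Indeed, take the outer normal of $e$ on
the first factor, and add a functional on the second factor for which the maxima
over $F\times a$ and $s\times c$ are equal and exceed the maximum over
$F\times b$. The same holds with $b$ in place of $a$, and with $f$ in place of
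$e$.

By Lemma~\ref{lem:three}, both $x_e$ and $x_f$ lie on the line of $(s\times c)'$.
They also lie in the plane of $(F\times a)'$. This plane does not contain that
line, because $s\times c$ is not a face of $F\times a$. So $x_e=x_f$.
\end{proof}

\subsection{A stamp for an edge line}

\begin{proposition}\label{prop:edge}
Let $G$ be a rational polygon with edges $g_0,g_1,\dots,g_m$ in cyclic order,
$m\ge3$. There is a $4$-polytope $S$ with a facet $\Phi$ that is a pyramid over
a projective copy of $G$, with the following property. Let $\Sigma$ consist of
the proper faces of $S$ other than $\Phi$. For every copy of $\Sigma$, there is a
projective map from the line of $g_0$ to the line of $g_0'$ that sends
$g_0\wedge g_i$ to $g_0'\wedge g_i'$ for $1\le i\le m$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.}
Send $g_0$ to infinity by a rational projective transformation, so that $G$
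becomes an unbounded polygon in $\RR^2$. We may assume that $g_1$ and $g_m$ are
rays in the directions $(-1,0)$ and $(0,1)$. The edges $g_1,\dots,g_m$ then have
slopes $0=t_1<t_2<\dots<t_m=\infty$, and after rescaling an axis, $t_2=1$. Choose
$N$ such that each $t_i$ with $1<i<m$ is a quotient of two numbers in
$\{1,\dots,N\}$. Place $G$ in $\RR^2\times0\subset\RR^3$ and form the Minkowski
sum
\[
 Q=G+\sum_{a,b\in\{0,\dots,N\}}[\,0,(a,b,1)\,].
\]
This is an unbounded $3$-polyhedron. Its recession cone is $g_0$, and $G$ is its
bottom face.

Let $W$ be the $4$-polytope defined by $Q\times[0,1]$. Its facets are given by
$Q^-=Q\times0$, $Q^+=Q\times1$, and $F\times[0,1]$ for the $2$-faces $F$ of $Q$.
The facets $Q^-$ and $Q^+$ meet in the edge $g_0$ at infinity. We identify $G$
with $G\times0$. Apply Lemma~\ref{lem:parallel} to $F\times[0,1]$ for every
bounded $2$-face $F$ of $Q$, and then stack on the facet $G\times[0,1]$. Let $S$
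be the result, and let $\Phi$ be the new pyramid over $G$. Then $\Sigma$ contains
$Q^-$, $Q^+$, and the $2$-skeleta of $W$ and of all the glued polytopes.

\smallskip
\emph{Step 2: the faces of $Q$.}
The edge directions of $Q$ form a configuration $\cA$ in the projective plane.
It consists of the grid points $(a,b)$, standing for the directions $(a,b,1)$,
and of the points $q_1,\dots,q_m$ of slopes $t_1,\dots,t_m$ on the line
$\ell_\infty$ at infinity. Here $q_i=g_0\wedge g_i$. The functionals that are
bounded above on $Q$ form the cone
\[
 U=\{u\in\RR^3\mid u_1\ge0,\ u_2\le0\}.
\]
The face $Q^u$ on which $u$ is maximal is the sum of the corresponding faces of
the summands. It is bounded if and only if $u\in\interior U$.

Call a line $\ell\neq\ell_\infty$ \defn{admissible} if its slope is in
$[0,\infty]$ and it contains at least two points of $\cA$. To the line $y=tx+c$
we assign $u=(t,-1,c)\in U$, and to the line $x=c$ we assign $u=(1,0,-c)\in U$.
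For admissible $\ell$, the face $F_\ell=Q^u$ is a $2$-face, and it has an edge in
each direction $p\in\cA\cap\ell$. Distinct lines give distinct faces, and none of
these faces has all of $g_0$ as its recession cone. We also put
$F_{\ell_\infty}=G$.

We claim that for $p\in\cA\setminus\{q_1,q_m\}$, any two edges of direction $p$
are joined by a chain of such edges, in which consecutive edges lie in a common
bounded $2$-face. The cone $U\cap p^\perp$ is $2$-dimensional and meets
$\interior U$. For every $u$ in this cone, $Q^u$ contains a segment of direction
$p$. This is clear for grid points. For $p=q_i$ it holds because $(u_1,u_2)$ is a
nonnegative multiple of the outer normal $(t_i,-1)$ of $g_i$. Hence
$U\cap p^\perp$ is subdivided into sectors by the normal cones of the edges of
direction $p$. Consecutive sectors share a ray in $\interior U$, which is the
normal of a bounded $2$-face containing both edges. This proves the claim.

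The normals of an edge of direction $q_1$ or $q_m$ lie in $\partial U$. So all
edges of direction $q_1$ are rays with the same vertex at infinity, and likewise
for $q_m$.

\smallskip
\emph{Step 3: the configuration in a copy.}
Take a copy of $\Sigma$ in a polytope $R'$. Let $h$ be a linear functional that
is nonnegative on $R'$ and vanishes there exactly on $(Q^+)'$. On $(Q^-)'$ it
vanishes exactly on $g_0'$. So
\[
 Q'=(Q^-)'\cap\{h=1\}
\]
is a $3$-polyhedron with recession cone $g_0'$, whose faces correspond to those
of $Q$. Let $\Pi$ be its plane at infinity.

For an edge $e$ of $Q$, the point $x_e=(e\times0)'\wedge(e\times1)'$ lies in
$\ker h$. It is therefore the direction of the corresponding edge of $Q'$. By
Lemma~\ref{lem:parallel} and Step~2, this point depends only on the direction of
$e$. We obtain a map $p\mapsto p'$ from $\cA$ to $\Pi$, with
$q_i'=g_0'\wedge g_i'$. The points $q_i'$ are distinct, because $G'$ is a polygon.

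If $\ell$ is admissible or equal to $\ell_\infty$, let $\ell'\subset\Pi$ be the
line at infinity of the face of $Q'$ that corresponds to $F_\ell$. Then
$p\in\cA\cap\ell$ implies $p'\in\ell'$. Moreover, the lines $\ell'$ are distinct.
Indeed, two distinct parallel $2$-faces of $Q'$ have opposite outer normals. These
normals vanish on the recession cone, so the closures of both faces contain
$g_0'$. Among the faces $F_\ell$, only $G$ has $g_0$ in its closure.

\smallskip
\emph{Step 4: the configuration is rigid.}
This is the classical argument of von Staudt. Choose affine coordinates on
$\Pi\setminus\ell_\infty'$ in which $q_1',q_2',q_m'$ have slopes $0,1,\infty$. The
vertical grid lines are sent to distinct vertical lines, and the horizontal ones
to distinct horizontal lines. Hence $(a,b)'=(\varphi(a),\psi(b))$ with injective
functions $\varphi$ and $\psi$. After a translation, $\varphi(0)=\psi(0)=0$. The
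line $y=x$ passes through $q_2$, which gives $\varphi=\psi$. After a dilation,
$\varphi(1)=1$. The line $y=x+1$ also passes through $q_2$, which gives
$\varphi(a+1)=\varphi(a)+1$ for $0\le a<N$. So $(a,b)'=(a,b)$ for all grid points.

Finally, let $1<i<m$ and write $t_i=b/a$ with $a,b\in\{1,\dots,N\}$. The points
$(0,0)$, $(a,b)$ and $q_i$ lie on an admissible line. Therefore $q_i'$ has slope
$t_i$, as required.
\end{proof}

\subsection{A stamp of codimension zero}

Let $P^\circ$ be a simple rational $d$-polytope. Cut off all its vertices by
rational hyperplanes, so that the removed pieces are disjoint. We call the
resulting simple polytope $P$ a \defn{rational truncation}. Each edge $e$ of
$P^\circ$ contains an edge $\hat e$ of $P$. Each $2$-face $G$ of $P^\circ$
contains a $2$-face $\hat G$ of $P$, which has at least six edges.

The purpose of the truncation is that the line of $\hat e$ carries marked points
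besides the ends of $\hat e$, namely the ends of $e$. All the polygons $\hat G$
through $\hat e$ detect these same points.

\begin{proposition}\label{prop:rigid}
Let $P$ be a rational truncation of dimension $d\ge4$. There is a $d$-polytope
$R$ such that every face of $P$ of dimension at most $d-2$ is a face of $R$, and
for every realization $R'$ of $R$ there is a projective transformation that sends
each vertex $u$ of $P$ to the corresponding vertex $u'$ of $R'$.
\end{proposition}

\begin{proof}
\emph{Step 1: the construction.}
Starting from $P$, perform $d-3$ rounds of stacking on all facets. If a facet is
a $k$-fold pyramid over a face $E$ of $P$, stacking on it creates a $(k+1)$-fold
pyramid over each facet of $E$. Since every $2$-face lies in at least two facets
of $P$, we end up with at least two facets of the form $\pyr^{d-3}(\hat G)$ for
each $G$. These facets are different for different $G$, because $\hat G$ is their
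only $2$-face that is not a triangle.

For each $\hat G$, choose two of its edges, and take the polytope $S$ of
Proposition~\ref{prop:edge} for each of them in the role of $g_0$. The
$d$-polytope $\pyr^{d-4}(S)$ has the facet $\pyr^{d-4}(\Phi)$, which is
projectively equivalent to $\pyr^{d-3}(\hat G)$. Glue these two $d$-polytopes to
two of the facets found above, matching the polygons $\hat G$. Let $R$ be the
result of doing so for all $G$. By Lemma~\ref{lem:sum}, $R$ has the
$(d-2)$-skeleton of $P$ and all the complexes $\Sigma$ as subcomplexes. Fix a
realization $R'$ of $R$.

\smallskip
\emph{Step 2: the polygons.}
Number the edges of $\hat G$ as $f_1,\dots,f_n$, beginning with the two chosen
ones. There is a linear isomorphism $T_G\colon\Span\hat G\to\Span\hat G'$ that
sends the line of $f_i$ to the line of $f_i'$ for $i\le4$. On each of the lines
of $f_1$ and $f_2$, it agrees at three points with the projective map of
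Proposition~\ref{prop:edge}, and hence everywhere. For $i\ge5$, the line of $f_i$
is spanned by $f_1\wedge f_i$ and $f_2\wedge f_i$. So $T_G$ sends every edge line
of $\hat G$ to the corresponding edge line of $\hat G'$. In particular,
$T_Gu$ is a nonzero multiple of $u'$ for every vertex $u$ of $\hat G$.

\smallskip
\emph{Step 3: a global linear map.}
Let $v$ be a vertex of $P^\circ$, with edges $e_1,\dots,e_d$, and let $G_{ij}$ be
the $2$-face containing $e_i$ and $e_j$. By Lemma~\ref{lem:three}, any three of
the lines of $\hat e_1',\dots,\hat e_d'$ are concurrent. So all of them pass
through one point, which we represent by a vector $v'$. Since
$v=\hat e_i\wedge\hat e_j$, we can rescale $T_{G_{ij}}$ so that it sends the
vector $v$ to $v'$.

The maps $T_{G_{ij}}$ and $T_{G_{ik}}$ agree projectively at three points of the
line of $e_i$, namely $v$ and the two ends of $\hat e_i$. They also agree on the
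vector $v$. Hence they coincide on $\Span e_i$. The vertex $v$ and its $d$
neighbors form a basis of $\RR^{d+1}$. So there is a linear map $T_v$ on
$\RR^{d+1}$ whose restriction to $\Span G$ is a nonzero multiple of $T_G$, for
every $2$-face $G\ni v$.

Let $w$ be a neighbor of $v$. On the span of each $2$-face through the edge $vw$,
the maps $T_v$ and $T_w$ are proportional and injective. Rescale $T_w$ so that
they agree at $v$. They then agree on all these spans, which together generate
$\RR^{d+1}$. As the graph of $P^\circ$ is connected, all the maps $T_v$ are
multiples of one map $T$. It satisfies $Tu=\lambda_uu'$ with $\lambda_u\neq0$ for
every vertex $u$ of $P$.

Four vertices of a polygon, taken in cyclic order, have a unique linear
dependence up to scale, and its signs alternate. Comparing $\hat G$ with
$\hat G'$, we see that the sign of $\lambda_u$ is constant on $\hat G$. The
polygons $\hat G$ contain all vertices of $P$, and their union is connected. So
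we may assume that all $\lambda_u$ are positive.

\smallskip
\emph{Step 4: the map is invertible.}
If $E$ is a face of $P$ of dimension at most $d-2$, then $TE=E'$. These faces
have the same dimension, so $T$ is injective on $\Span E$.

Let $u$ be a vertex of $P$ with neighbors $u_1,\dots,u_d$, and suppose that
$x=cu+\sum c_iu_i$ is in the kernel of $T$. Replacing $x$ by $-x$ if necessary,
the set $I=\{i\mid c_i>0\}$ has size at most $d/2\le d-2$. As $P$ is simple, it
has a face $E\ni u$ of dimension $|I|$ that contains $u_i$ exactly for $i\in I$.
Take a functional $h$ that is nonnegative on $R'$ and vanishes there exactly on
$E'$. Then
\[
 0=h(Tx)=\sum_{i\notin I}c_i\,h(Tu_i),
\]
where $c_i\le0$ and $h(Tu_i)>0$ in each term. So $c_i=0$ for $i\notin I$. Thus
$x\in\Span E$, and $x=0$.
\end{proof}

\section{Prescribed shapes and scribability}\label{sec:shapes}

It remains to control the vertices and facets of $R$ that were added to $P$. We
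use a variant of an observation of Shephard~\cite{She74}; see also~\cite{AP16}.

\begin{lemma}\label{lem:sandwich}
Let $D\subset\RR^d$ be a convex body with $r\cB\subset D$, and let
$0<\delta\le r/4$. Let $M$ be the section at $x_0=1$ of a pointed closed convex
cone. Suppose that each point of $\partial D$ is within distance $\delta$ of a
point in $M$, and within distance $\delta$ of a point outside $\interior M$. Then
\[
 (1-\delta/r)\,D\subset M\subset(1-2\delta/r)^{-1}D,
\]
and the given cone is the cone over $M$.
\end{lemma}

\begin{proof}
We have $(1-\delta/r)D+\delta\cB\subset D=\conv\partial D\subset M+\delta\cB$.
Comparing support functions gives the first inclusion. In particular,
$(r/2)\cB\subset M$. If $tx\in M$ with $x\in\partial D$ and $t>1$, then $M$
contains the ball of radius $(1-1/t)r/2$ around $x$. This radius is at most
$\delta$, which gives the second inclusion.

Suppose that the cone contains a nonzero vector with $x_0\le0$. Since it is
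pointed and $M\neq\emptyset$, it then contains a nonzero vector with $x_0=0$.
This is impossible, because $M$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Replacing $C$ by a nearby body and translating, we may assume that $C$ is
strictly convex and has the origin in its interior. Simple rational polytopes are
dense among convex bodies, and their vertices can be cut off arbitrarily
shallowly. So there is a sequence of rational truncations converging to $C$. The
largest diameter of a facet tends to zero along this sequence, as otherwise
$\partial C$ would contain a segment.

Hence there are constants $r,\rho>0$ with the following property. For every small
$\delta>0$, some rational truncation $P$ is within distance $\delta$ of $C$, has
facets of diameter at most $\delta$, and satisfies $r\cB\subset P\subset\rho\cB$.
Let $R$ be given by Proposition~\ref{prop:rigid} for this $P$.

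Take any realization $R'$ of $R$. After a projective transformation, $R'$
contains $P$, and the faces of $P$ of dimension at most $d-2$ are faces of $R'$.
Each point of $\partial P$ is within distance $\delta$ of a vertex of $P$, which
lies on the boundary of $R'$. By Lemma~\ref{lem:sandwich}, $R'$ is a bounded
polytope with
\[
 P\subset R'\subset\kappa P,\qquad\kappa=(1-2\delta/r)^{-1}.
\]

Consider the rays in $\RR^d$ from the origin through the ridges of $P$. They meet
$\partial R'$ only in these ridges, so they miss the relative interior of every
facet of $R'$. Each facet of $R'$ therefore lies in the union of the rays through
a single facet $F$ of $P$. It is thus contained in
$\{\lambda x\mid x\in F,\ 1\le\lambda\le\kappa\}$, and its diameter is at most
$\delta+2(\kappa-1)\rho$. This number also bounds the distance from $R'$ to $C$,
and it tends to zero with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
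Suppose that every $d$-polytope is $(0,d-1)$-scribable with respect to $K$. Let
$C$ be a convex body. After a translation, $2r\cB\subset C$ for some $r>0$. For
$0<\varepsilon\le r/4$, take the polytope $R$ of Theorem~\ref{thm:shape} and a
realization of it that is $(0,d-1)$-scribed with respect to $K$. Let $T$ be a
projective transformation that sends this realization to a polytope $R'$ as in
that theorem. Then $r\cB\subset R'$.

Let $M$ be the section at $x_0=1$ of the image under $T$ of the cone over $K$.
Each facet of $R'$ meets $M$, has its vertices outside $\interior M$, and has
diameter at most $\varepsilon$. By Lemma~\ref{lem:sandwich}, $M$ is a projective
image of $K$, and
\[
 (1-\varepsilon/r)R'\subset M\subset(1-2\varepsilon/r)^{-1}R'.
\]
As $\varepsilon\to0$, these bodies $M$ converge to $C$.

Conversely, suppose that the projective images of $K$ are dense, and let
$P\subset\RR^d$ be a $d$-polytope. Choose a point $c_F$ in the relative interior
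of each facet $F$. For each vertex $v$, choose a supporting hyperplane $H_v$ with
$H_v\cap P=\{v\}$. For small $\eta>0$, the body $\conv\{c_F\}+\eta\cB$ has all the
points $c_F$ in its interior, and lies strictly on the inner side of every $H_v$.
Both properties persist under small perturbations, so some projective image of
$K$ has them. The inverse transformation sends $P$ to a realization that is
$(0,d-1)$-scribed with respect to $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The projective images of $\cB$ are ellipsoids, and a convex body that is a limit
of ellipsoids is an ellipsoid. So they are not dense, and
Theorem~\ref{thm:bodies} applies. For instance, the polytope of
Theorem~\ref{thm:shape} is an example when $C$ is a cube and $\varepsilon$ is
small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shephard}]
We use the following result of Shephard~\cite{She74}, in the form given
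in~\cite{AP16}: for $d\ge3$ there is $c_d>0$ such that every subpolytope of a
stacked $d$-polytope in $\RR^d$ has distance at least $c_d$ from $\cB$.

Apply Theorem~\ref{thm:shape} with $C=\cB$ and $\varepsilon<\min(c_d,1/8)$.
Suppose that a realization $R'$ of $R$ is a subpolytope of a stacked $d$-polytope
$S$. Transform both so that $R'$ is as in the theorem. The vertices of $R'$ lie on
the boundary of $S$, so Lemma~\ref{lem:sandwich}, with $D=R'$ and $r=1/2$, shows
that $S$ is still a bounded polytope in $\RR^d$. This contradicts Shephard's
result.
\end{proof}

\section{Open problems}\label{sec:open}

The polytopes of Theorem~\ref{thm:main} depend on many coplanarities, and they
are neither simple nor simplicial. Theorem~\ref{thm:stacked} gives simplicial
examples for the pair $(0,d-3)$ in every dimension, but stacked polytopes cannot
give more.

\begin{question}
For $d\ge4$, is there a simplicial $d$-polytope that is not
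$(0,d-1)$-scribable?
\end{question}

A positive answer would follow from a positive answer to the next question.

\begin{question}
Can the polytope $R$ in Theorem~\ref{thm:shape} be chosen simplicial?
\end{question}

Our examples are also very large, and we have made no attempt to optimize them.
For inscribability, small obstructions are known~\cite{DLL20}.

\begin{question}
What is the least number of vertices of a $4$-polytope that is not
$(0,3)$-scribable?
\end{question}

\end{document}
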